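# The ultimate reach of resonant mono-Higgs searches at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** A heavy neutrino that decays into a light neutrino and a Higgs boson gives a resonant mono-Higgs signal. One cut-based study found that this channel does not compete with precision data, but left open what an optimal analysis could achieve. We answer this analytically for Drell–Yan production. At leading order, the signal amplitude is the Higgs-strahlung amplitude with a different scalar form factor. Under two explicit conditions on the parton densities, the neutral-current signal is then at most $3.3\,\theta^2$ times the irreducible $Zh$ background, where $\theta^2$ is the total active–sterile mixing. This holds at every Higgs momentum with $p_T\ge120$ GeV, for all masses above 200 GeV and for any number of resolved heavy states. The signal-over-background ratio of any selection is therefore below 1.4% in the allowed parameter space. Even a perfect detector with 3 ab$^{-1}$ cannot be expected to exclude $\theta^2$ below $7.6\times10^{-3}$ for masses above 500 GeV, or below $3.4\times10^{-2}$ above 1 TeV. We also bound the charged-current contribution.

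**Keywords:** Higgs boson, heavy neutrinos, seesaw, missing energy

## 1 Introduction

A Higgs boson recoiling against missing transverse energy was proposed as a probe of dark matter [1] and is now a standard LHC search [2]. The same final state appears in low-scale seesaw models. There an approximate lepton-number symmetry keeps the light neutrinos light, while heavy neutrinos $N$ near the weak scale can have large Yukawa couplings [3, 4]. The decay $N\to\nu h$ then produces the Higgs boson resonantly.

Basso [5] studied this signal with a fast detector simulation, for the $b\bar b$ and $\gamma\gamma$ decays and five masses between 200 GeV and 1 TeV. The projected exclusions in the symmetry protected seesaw scenario (SPSS) [4] were weaker than the indirect bounds, even with 3 ab$^{-1}$. Other work has treated lepton colliders and surveyed future machines [6], considered neutrinos lighter than the Higgs boson [7], and recast mono-Higgs data for light, detector-stable sterile neutrinos [8].

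Each of these studies evaluates particular selections. None says whether boosted techniques, further decay channels or machine learning could make the resonant signal competitive. The natural tool is the maximum significance of Cranmer and Plehn [9], which is normally computed numerically for one parameter point at a time.

In this paper we bound the likelihood ratio in closed form, using the fact that Higgs-strahlung is a Drell–Yan process [10]. This turns the conclusion of Ref. [5], obtained for two selections and one benchmark, into a statement about all selections on the Higgs boson and the missing energy, all Higgs decays, all masses above 200 GeV and all flavour patterns. To our knowledge no such bound was known. It limits what any search can exclude; it is not a new exclusion from data. No simulation is used.

Section 2 describes the model and the present constraints. Section 3 derives the bound and its consequences for the LHC, and section 4 concludes.

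## 2 Benchmark scenario

In its symmetric limit the SPSS has two singlets, $N_R$ and $S_L$, with

$$\mathcal L\supset-M_0\,\overline{N_R}S_L-y_\alpha\,\overline{N_R}\,\widetilde\phi^\dagger L^\alpha+\text{H.c.}\tag{2.1}$$

We diagonalise the mass matrix exactly. Let $m_D^2=\sum_\alpha|y_\alpha|^2v^2/2$, with $v=246$ GeV. There are three massless neutrinos and one Dirac fermion $N$, whose mass and total mixing are

$$M^2=M_0^2+m_D^2,\qquad \theta^2=m_D^2/M^2\le1.\tag{2.2}$$

The heavy state couples to the light ones through

$$\mathcal L\supset-\frac{g}{2c_W}Z_\mu\,C_i\,\bar\nu_i\gamma^\mu P_LN-\frac{M}{v}\,h\,C_i\,\bar\nu_iP_RN+\text{H.c.},\tag{2.3}$$

where $C^2\equiv\sum_i|C_i|^2=\theta^2(1-\theta^2)$. Its partial widths are [11]

$$(\Gamma_{\ell W},\Gamma_{\nu Z},\Gamma_{\nu h})=\frac{M^3}{32\pi v^2}\,(2\theta^2f_W,\;C^2f_Z,\;C^2f_h),\tag{2.4}$$

with $f_V=(1-m_V^2/M^2)^2(1+2m_V^2/M^2)$ and $f_h=(1-m_h^2/M^2)^2$. We take $m_h=125$ GeV, $m_Z=91.19$ GeV, $m_W=80.38$ GeV and $B_{\rm inv}=\mathrm{BR}(Z\to\nu\bar\nu)=0.200$.

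Write $B_h=\mathrm{BR}(N\to\nu h)$, which is at most $1/4$. The strength of the signal is set by

$$\xi\equiv\frac{C^2B_h}{f_h}=\frac{\theta^2(1-\theta^2)^2}{2f_W+(1-\theta^2)(f_Z+f_h)}\le b\,\theta^2,\qquad b=\frac1{2f_W+f_Z+f_h}.\tag{2.5}$$

The factor $b$ decreases with $M$. It equals 0.3205, 0.2583 and 0.2520 at 200, 500 and 1000 GeV.

In a lepton-number conserving model with several Dirac singlets, each state has couplings of the form (2.3), with $C_I^2\le\theta_I^2=\sum_\alpha|U_{\alpha I}|^2$. Additional decay modes only lower $B_h$, so $\xi_I\le b(M_I)\theta_I^2$. For resolved resonances, the bounds below hold with $\xi=\sum_I\xi_I$ and $\theta^2=\sum_I\theta_I^2$.

As in Ref. [5], the signal is single Drell–Yan production of $N$ followed by $N\to\nu h$. The neutral-current (NC) process is $q\bar q\to Z^*\to\nu N$. The charged-current (CC) process $q\bar q'\to W^*\to\ell N$ contributes when the lepton is lost.

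### 2.1 Summary of existing constraints

Precision data constrain the matrix $\eta=\Theta\Theta^\dagger/2$, where $\Theta$ is the active–sterile mixing. For an arbitrary number of heavy neutrinos, Ref. [12] finds ${\rm Tr}\,\eta<2.1\times10^{-3}$ and $\eta_{\mu\mu}<1.4\times10^{-4}$ at 95% CL. Hence

$$\theta^2<4.2\times10^{-3}\ \ \text{(any flavour pattern)},\qquad\theta^2<8.4\times10^{-4}\ \ (y_e=y_\mu=y_\tau).\tag{2.6}$$

The second case is the benchmark of Ref. [5].

## 3 LHC sensitivity

We work in the narrow-width approximation and, except in section 3.4, at leading order (LO). The visible event is then fixed by the Higgs rapidity $y_h$, its transverse momentum $p$, and its decay. We write $\rho_N(p)$ and $\rho_Z(p)$ for $d\sigma/dy_h\,dp^2$ of the NC signal and of $q\bar q\to Zh\to\nu\bar\nu h$. All spectra are compared at the same $y_h$ and the same factorisation scale.

The first condition on the parton densities is:

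**(A)** For each quark and antiquark, $xf(x)$ is non-increasing in $x$.

This is the familiar shape above the weak scale, where the valence peak of $xu(x)$ has flattened into a plateau. If (A) holds only up to a factor, $xf(x)\le Kx'f(x')$ for $x\ge x'$, the bound below is multiplied by $K^2$.

**Main bound.** *Assume (A). For every collider energy, every $M>m_h$, every $y_h$ and every $p\ge120$ GeV,*

$$\boxed{\;\rho_N(p)\le\frac{\xi}{B_{\rm inv}}\left[\frac53\,\rho_Z(p)+c(p)\,\rho_Z(p')\right]\;}\tag{3.1}$$

*where*

$$p'^2=p^2-m_Z^2,\quad\mu^2=p^2+m_h^2,\quad\mu'^2=\mu^2-m_Z^2,\quad c(p)=\frac{m_Z^2}{2p(\mu+p)}\left(\frac{\mu'}{\mu}\right)^3.$$

The two terms come from neutrino pairs heavier and lighter than $m_Z$. We derive them in sections 3.1 and 3.2.

### 3.1 The signal as modified Higgs-strahlung

Consider $q(P_1)\,\bar q(P_2)\to h(k)\,\bar\nu_j(l_1)\,\nu_i(l_2)$. Define

$$Q=P_1+P_2,\quad s=Q^2,\quad l=l_1+l_2,\quad m^2=l^2,\quad s_a=(k+l_a)^2.$$

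The chiral projectors in eq. (2.3) keep only the mass term of the $N$ propagator:

$$\bar u\,P_R\,\big(\gamma\cdot(k+l_2)+M\big)\,\gamma^\mu P_L\,v=M\,\bar u\gamma^\mu P_Lv.$$

The same happens for $\bar N$. The signal thus has the same neutrino current as $Z\to\nu\bar\nu$. With $J_\mu$ the quark current, the two processes combine into

$$\mathcal M\propto\frac{J_\mu\,\bar u(l_2)\gamma^\mu P_Lv(l_1)}{s-m_Z^2}\,F_{ij},$$

$$vF_{ij}=\frac{2m_Z^2\,\delta_{ij}}{m^2-m_Z^2+im_Z\Gamma_Z}+\sum_{a=1,2}\frac{C_iC_j^*M^2}{s_a-M^2+iM\Gamma_N}.\tag{3.2}$$

For narrow widths the poles do not interfere. Using eq. (2.4) and $\Gamma(Z\to\nu\bar\nu)=m_Z^3/(8\pi v^2)$ for three flavours, we obtain

$$\sum_{ij}|F_{ij}|^2=32\pi^2\Big\{3B_{\rm inv}\,\delta(m^2-m_Z^2)+\xi\,\big[\delta(s_1-M^2)+\delta(s_2-M^2)\big]\Big\}.\tag{3.3}$$

The squared currents give $g_L^2(P_1\!\cdot l_1)(P_2\!\cdot l_2)+g_R^2(P_1\!\cdot l_2)(P_2\!\cdot l_1)$. Eq. (3.3) and the phase space are symmetric under $l_1\leftrightarrow l_2$, so we may symmetrise this to $(g_L^2+g_R^2)\,sX/8$. With $l^\pm=l^0\pm l^3$,

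$$X=l_1^+l_2^-+l_1^-l_2^+=m^2+\tfrac12p^2-\tfrac12|\vec l_{1T}-\vec l_{2T}|^2.\tag{3.4}$$

Let $w=\sqrt{m^2+p^2}$ be the transverse mass of the neutrino pair and $y_h+\Delta$ its rapidity. At collider energy $E$,

$$x_{1,2}=\frac{e^{\pm y_h}\,(\mu+we^{\pm\Delta})}{E},\qquad s=\mu^2+w^2+2\mu w\cosh\Delta.\tag{3.5}$$

At fixed $k$ we have $dx_1dx_2/(x_1x_2)=dm^2\,d\Delta/s$. Including the flux factor, both spectra are proportional to

$$\int d\Delta\,dm^2\;\Phi(x_1,x_2)\,G(s)\,\Big\langle X\sum_{ij}|F_{ij}|^2\Big\rangle,$$

where

$$G(s)=\frac1{s(s-m_Z^2)^2},\qquad\Phi=x_1x_2\sum_q(g_L^2+g_R^2)\big[f_q(x_1)f_{\bar q}(x_2)+f_{\bar q}(x_1)f_q(x_2)\big].$$

The brackets denote the isotropic average in the rest frame of the pair. We need two averages.

*Background.* For $d=l_1-l_2$ one has $\langle d^\mu d^\nu\rangle=(l^\mu l^\nu-m^2g^{\mu\nu})/3$. This gives $\langle X\rangle=(p^2+2m^2)/3$.

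*Signal.* Each $s_a$ is uniformly distributed over an interval of length $\sqrt\lambda$, where

$$\lambda=4(k\cdot l)^2-4m_h^2m^2=4p^2s+4\mu^2w^2\sinh^2\Delta.$$

By eq. (3.4), $\langle X\,\delta(s_a-M^2)\rangle\le(m^2+p^2/2)/\sqrt\lambda$.

With a common constant $A$, we arrive at

$$\rho_Z(p)=A\,B_{\rm inv}\,(p^2+2m_Z^2)\int d\Delta\;\Phi G\,\Big|_{m=m_Z},\tag{3.6}$$

$$\rho_N(p)\le A\,\xi\int d\Delta\int_0^\infty dm^2\;\Phi G\,\frac{2m^2+p^2}{\sqrt\lambda}.\tag{3.7}$$

The resonance mass now appears only in $\xi$. This is why no mass-dependent selection can evade the bound.

### 3.2 Derivation of the bound

Put $t=\sinh^2(\Delta/2)$ and $r=4\mu w/(\mu+w)^2\le1$. We use four elementary facts:

$$s=(\mu+w)^2(1+rt),\tag{3.8}$$

$$\sqrt\lambda\ge2p(\mu+w)(1+t),\tag{3.9}$$

$$G(s)\le G(\bar s)\,(\bar s/s)^3\quad\text{for }s\ge\bar s>m_Z^2,\tag{3.10}$$

$$\frac{(1+t)^2}{(1+rt)^3}\le\frac4{27r^2(1-r)}\ \ \text{for }r<1,\qquad\frac{(1+t)^2}{(1+rt)^3}\le1\ \ \text{for }r\ge\tfrac23.\tag{3.11}$$

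Eq. (3.8) rewrites eq. (3.5). For eq. (3.9), square both sides and use

$$\lambda=4p^2(\mu+w)^2+16\mu w(p^2+\mu w)\,t+16\mu^2w^2t^2.$$

The coefficients of $t$ and $t^2$ require $p^2(\mu^2+w^2)\le2\mu^2w^2$ and $p(\mu+w)\le2\mu w$. Both follow from $p\le\mu$ and $p\le w$.

Eq. (3.10) holds because $s^3G=(1-m_Z^2/s)^{-2}$ decreases. Eq. (3.11) is the arithmetic–geometric mean inequality, applied to $1+rt=(1-r)+2\cdot\frac r2(1+t)$ and to $1+\frac23t=\frac13[1+2(1+t)]$.

**Pairs with $m\ge m_Z$.** We compare each signal configuration with the $Zh$ configuration that has the same $p$ and $\Delta$. Label the latter by a subscript 0, so that $w_0=\sqrt{p^2+m_Z^2}\le w$.

By eq. (3.5) the signal needs larger $x_1$ and larger $x_2$, so (A) gives $\Phi\le\Phi_0$. Using $2m^2+p^2\le2w^2$ and eq. (3.10), this part of eq. (3.7) is at most $(\xi/B_{\rm inv})\,\rho_Z(p)\sup_\Delta I$, where

$$I=\frac1{p^2+2m_Z^2}\int_{w_0}^\infty\frac{4w^3\,dw}{\sqrt\lambda}\left(\frac{s_0}{s}\right)^3.$$

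Insert $s_0\le(\mu+w_0)^2(1+t)$ and eqs. (3.8)–(3.9). Change variable to $z=\mu/(\mu+w)$, for which $r=4z(1-z)$. Then

$$I\le\frac{2\mu^3}{p(p^2+2m_Z^2)}\,\frac{\mathcal J}{z_0^6},\qquad\mathcal J=\int_0^{z_0}z^2(1-z)^3\,\frac{(1+t)^2}{(1+rt)^3}\,dz.$$

Since $1<\mu/w_0\le m_h/m_Z<3/2$, we have $1/2<z_0<3/5$.

We use the first inequality in eq. (3.11) for $z<1/4$, and the second for $z\ge1/4$, where $r\ge3/4$. For $z\ge1/2$ we also use $z^2(1-z)^3\le1/32$. This gives

$$\mathcal J\le\int_0^{1/4}\frac{(1-z)\,dz}{108(1-2z)^2}+\int_{1/4}^{1/2}z^2(1-z)^3dz+\frac{2z_0-1}{64}.$$

The two integrals are $(1+\ln2)/432=0.003919$ and $0.008114$. Because $(2z_0)^2\ge1+2(2z_0-1)$, it follows that $\mathcal J\le0.01204\,(2z_0)^2$.

Set $a=(\mu^2+w_0^2)/2$. Then $(2z_0)^{-2}=(\mu+w_0)^2/4\mu^2\le a/\mu^2$, and so

$$I\le1.542\,\frac{a^2}{\mu p\,(p^2+2m_Z^2)}.$$

It remains to bound the last factor. In GeV$^2$, $a=p^2+11970.3$, which exceeds 26370 for $p\ge120$ GeV. The difference $\mu p-p^2=m_h^2/(1+\mu/p)$ increases with $p$ and exceeds 6393 at 120 GeV. Hence $\mu p\ge a-5578$ and $p^2+2m_Z^2\ge a+4660$. The product

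$$(1-5578/a)(1+4660/a)$$

increases with $a$ and equals 0.9278 at $a=26370$. Therefore $I\le1.542\times1.078<5/3$, which is the first term of eq. (3.1).

**Pairs with $m<m_Z$.** Here we compare with $Zh$ production at the same $\Delta$ but at the lower transverse momentum $p'$. Its transverse masses are $\mu'<\mu$ and $w'=p\le w$. Both momentum fractions are again smaller, so $\Phi\le\Phi'$.

The invariant $s$ increases with $w$. At $w=p$, the ratio $s/\mu=\mu+p^2/\mu+2p\cosh\Delta$ increases with $\mu$ for $\mu\ge p$. Since $\mu'>p$, we have $s'/s\le\mu'/\mu$, and eq. (3.10) gives $G\le G'(\mu'/\mu)^3$.

Eq. (3.9) gives $\sqrt\lambda\ge2p(\mu+p)$. Finally,

$$\int_0^{m_Z^2}(2m^2+p^2)\,dm^2=m_Z^2\,(p'^2+2m_Z^2).$$

Comparing with eq. (3.6) at $p'$ yields the second term of eq. (3.1). This completes the derivation. ∎

**Sharpness.** The coefficient $5/3$ cannot be replaced by any number below $1/2$. To see this, take $\Phi\propto(x_1x_2)^{-\alpha}$ and $M\ll p\ll E$.

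In this limit the Higgs boson is collinear with $N$. It carries a fraction $\zeta$ of the energy of $N$, at an angle $\vartheta$ to the beam in the partonic frame. Eq. (3.4) becomes $X=(1-\zeta)\,s\,(1+\cos^2\vartheta)/2$. The signal is therefore distributed as $2(1-\zeta)\cdot\frac38(1+\cos^2\vartheta)$. The background has $\zeta=1$ and is distributed as $\frac34\sin^2\vartheta$.

At fixed $s$ the two rates are in the ratio $4\xi/B_{\rm inv}$, as eq. (3.15) below confirms. The rate above a given $p$ is proportional to $\langle(\zeta\sin\vartheta)^n\rangle$, with $n=2+2\alpha$. Thus

$$\frac{\sigma_N(>p)}{\sigma_{Zh}(>p)}\to\frac{\xi}{B_{\rm inv}}\,\frac{4(n+4)}{(n+1)(n+2)^2}.\tag{3.12}$$

For $\alpha=0$, which satisfies (A), the last factor is $1/2$. For $\alpha=1$ it is $8/45$, so the bound is conservative for realistic densities.

### 3.3 Signal-over-background ratio

The second term of eq. (3.1) is small unless the $Zh$ spectrum is very steep. Our second condition makes this precise:

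**(B)** In the region selected by the analysis, $\rho_Z(p')/\rho_Z(p)\le1/(3c(p))$.

Table 1 shows how much (B) allows.

| $p$ (GeV) | 120 | 150 | 200 | 350 |
|---|---|---|---|---|
| $p'$ (GeV) | 78 | 119 | 178 | 338 |
| $c(p)$ | 0.073 | 0.056 | 0.037 | 0.015 |
| $1/(3c)$ | 4.6 | 6.0 | 8.9 | 22 |
| $\alpha_{\max}$ | 1.4 | 4 | 10 | 46 |

*Table 1. Condition (B). It holds for $\Phi\propto(x_1x_2)^{-\alpha}$ whenever $0\le\alpha\le\alpha_{\max}$.*

The last row follows from eq. (3.6). Since $\mu/w_0\le\mu'/p$, we have $s_0\le\gamma s'$ with $\gamma=\mu w_0/(\mu'p)$. With $s'\ge s_-=(\mu'+p)^2$, this gives

$$\frac{\rho_Z(p')}{\rho_Z(p)}\le\frac{p^2+m_Z^2}{p^2+2m_Z^2}\;\gamma^{1+\alpha}\left(\frac{\gamma s_--m_Z^2}{s_--m_Z^2}\right)^2.$$

For comparison, the NC cross section at 14 TeV falls as $M^{-4.3}$ between 500 GeV and 1 TeV [13]. This corresponds to $\alpha\simeq1.1$, and the luminosity is flatter at lower energies. We therefore expect (B) to fail only near the kinematic boundary. Both (A) and (B) concern Standard Model inputs alone; we have not tested them on a specific fitted set of densities.

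Under (A) and (B), eq. (3.1) becomes $\rho_N\le R\,\rho_Z$, with

$$R=\frac{2\xi}{B_{\rm inv}}=10\,\xi\le3.21\,\theta^2\qquad(M\ge200\text{ GeV}).\tag{3.13}$$

The Higgs boson is a scalar, so its decay does not depend on how it was produced. At LO the missing transverse momentum balances that of the Higgs boson. The probability $\epsilon_a(y_h,p)\ge0$ that an event enters a category $a$ is therefore the same for the signal and for $Zh$. This is true for any decay channel, detector response, cut or classifier.

Consider any analysis whose selected events have $p\ge120$ GeV and satisfy (B). Integrating against $\epsilon_a$ gives

$$S_a\le R\,N_a\le R\,B_a,\tag{3.14}$$

where $S_a$, $N_a$ and $B_a$ are the signal, $Zh$ and total background yields. By eq. (2.6), $S_a/B_a<1.4\%$ in every category.

### 3.4 QCD radiation and charged currents

**Radiation.** Eq. (3.1) is a LO statement. For selections on the hadronic recoil alone, there is a bound to all orders in the Drell–Yan-type QCD corrections, and it needs neither (A) nor (B).

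Fix $Q$ and the hadronic final state. The hadronic tensor is conserved and common to both processes. The ratio of rates is then a ratio of $Z^*$ decay widths.

In units of the width into one massless neutrino flavour, the width into $N\bar\nu+\bar N\nu$ is $2C^2(1-x)^2(1+x/2)$, with $x=M^2/s$. The width into $Zh$ is $\frac12\beta(\beta^2+12m_Z^2/s)$, with

$$\beta^2=\big[1-(m_h+m_Z)^2/s\big]\big[1-(m_h-m_Z)^2/s\big].$$

Hence, for $M\ge m_h+m_Z$,

$$\frac{d\sigma_N}{d\sigma_{Zh}}=\frac{4C^2B_h}{B_{\rm inv}}\,\frac{(1-x)^2(1+x/2)}{\beta\,(\beta^2+12m_Z^2/s)}\le5\,\theta^2.\tag{3.15}$$

The inequality uses $B_h\le1/4$ and

$$\beta\ge1-x,\qquad(1-x)(1+x/2)\le1,\qquad\beta^2+\frac{12m_Z^2}{s}\ge1+\frac{10m_Z^2-2m_h^2}{s}\ge1.$$

No jet veto or jet tag can by itself lift the ratio above $5\theta^2$.

**Charged currents.** We take the case most favourable to the signal: the charged lepton is always lost, and the $Wh$ background is ignored.

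The amplitude has the form (3.2), with one $N$ pole for each charge. Let $l_n$ be the momentum of the neutrino from the $N$ decay and $l_c$ that of the charged lepton. The two NC poles together give the weight $\Phi X$. For the CC process this is replaced by

$$\frac{c_W^4}{1-\theta^2}\left(\Phi_+\,l_c^-l_n^++\Phi_-\,l_c^+l_n^-\right),$$

$$\Phi_+=x_1x_2\sum_{ij}|V_{ij}|^2\big[f_{u_i}(x_1)f_{\bar d_j}(x_2)+f_{\bar u_i}(x_1)f_{d_j}(x_2)\big].$$

Here $\Phi_-$ is $\Phi_+$ with $x_1\leftrightarrow x_2$.

The two kinematic factors are non-negative and add up to $X$. The $W^*$ propagator is smaller than the $Z^*$ one. Therefore

$$\rho_{\rm CC}\le\omega\,\rho_N,\qquad\omega=\frac{c_W^4}{1-\theta^2}\,\sup\frac{\Phi_\pm}{\Phi}.\tag{3.16}$$

At small mixing the ratio in eq. (3.16) is 1.8 for flavour-symmetric densities. It is 2.5 for valence quarks with $f_u=2f_d$ annihilating on a symmetric sea. Including the CC process multiplies $R$, and the bounds on the significance below, by at most $1+\omega$.

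### 3.5 Exclusions

For independent Poisson categories, the Asimov significances for exclusion and discovery are [14]

$$\mathbb S^2_{\rm excl}=2\sum_a\Big[S_a-B_a\ln\Big(1+\frac{S_a}{B_a}\Big)\Big],\qquad\mathbb S^2_{\rm disc}=2\sum_a\Big[(S_a+B_a)\ln\Big(1+\frac{S_a}{B_a}\Big)-S_a\Big].$$

Both are at most $\sum_aS_a^2/B_a$. So is the square of the significance $S/\sqrt{S+B}$ used in Ref. [5]. Profiling nuisance parameters can only lower them. Eq. (3.14) then gives two bounds for the NC signal:

$$\mathbb S\le\frac R\delta,\qquad\mathbb S^2\le R\sum_aS_a,\qquad\text{where }\ \delta^{-2}=\sum_a\frac{N_a^2}{B_a}.\tag{3.17}$$

**Any mass above 200 GeV.** The quantity $\delta$ is the relative statistical precision with which the same categories measure the Standard Model $Zh$ rate, with all other backgrounds known. An expected $2\sigma$ exclusion requires

$$\theta^2\ge0.62\,\delta.\tag{3.18}$$

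To match the general bound in eq. (2.6), a mono-Higgs search must therefore contain a measurement of $Z(\nu\bar\nu)h$ with $\delta<0.7\%$.

Existing strategies are far from this. The $b\bar b$ selection of Ref. [5] keeps 130 Higgs-strahlung events among 2386 at 100 fb$^{-1}$, which scales to $\delta\simeq7\%$ at 3 ab$^{-1}$. The CMS projection for the zero-lepton $Vh(b\bar b)$ channel has a statistical uncertainty of 5% at that luminosity [15].

**A perfect detector.** The second bound in eq. (3.17) holds even if every Higgs decay is reconstructed and every other background is removed.

Let $\sigma_0$ be the NC production cross section divided by $C^2$, and $L$ the integrated luminosity. Then $\sum_aS_a\le L\sigma_0\theta^2/4$, and

$$\mathbb S\le\theta^2\sqrt{\tfrac52\,b\,L\,\sigma_0}.\tag{3.19}$$

Ref. [13] gives $\sigma_0=35.2$ fb at 500 GeV and 1.81 fb at 1 TeV, at next-to-leading order and $E=14$ TeV. Using these values amounts to applying a common $K$-factor to signal and background. Both $b$ and $\sigma_0$ decrease with $M$, so each row of table 2 also holds for all larger masses.

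| Mass range | Significance | No $2\sigma$ exclusion below | Significance at $\theta^2=4.2\times10^{-3}$ |
|---|---|---|---|
| $M\ge500$ GeV | $\le262\,\theta^2$ | $\theta^2=7.6\times10^{-3}$ | $\le1.1$ |
| $M\ge1$ TeV | $\le58.5\,\theta^2$ | $\theta^2=3.4\times10^{-2}$ | $\le0.25$ |

*Table 2. Limits on the expected NC sensitivity of a perfect detector with 3 ab$^{-1}$ at 14 TeV.*

Both thresholds lie in the region that precision data already exclude. This remains true if the luminosity is doubled to combine two experiments.

#### 3.5.1 Reinterpretation in the SPSS

The benchmark of Ref. [5] has $y_\alpha=y_\nu$ for all flavours, and it includes the CC process. For $M\ge500$ GeV, no analysis can then be expected to exclude mixings below $7.6\times10^{-3}/(1+\omega)$. This exceeds the flavour-universal bound in eq. (2.6) for any $\omega\le8$.

For a general flavour pattern and an always-lost lepton, the perfect-detector argument closes the window above 1 TeV for $\omega\le7$. It does not close it at 500 GeV. There, and at lower masses, the requirement is $\delta<0.7\%\times(1+\omega)$, or about 2.4% for $\omega=2.5$.

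The exact diagonalisation also affects the exclusion curves of Ref. [5], which use the expansion in small mixing. By eq. (2.2), a state of physical mass $M$ must have

$$y_\nu\le\sqrt{2/3}\;M/v.$$

This is 3.0 at 900 GeV, well below the value $4\pi$ used there to delimit the valid region.

The signal rate is bounded as well. The denominator of eq. (2.5) is at least $D\sqrt{1-\theta^2}$, where $D=2\sqrt{2f_W(f_Z+f_h)}$. Maximising over $\theta$ gives

$$\xi\le\frac{0.186}{D},\qquad\frac{\xi}{1-\theta^2}\le\frac{0.385}{D}.$$

These two combinations, multiplied by $f_h$, weight the NC and CC production cross sections.

At 1 TeV we have $D=3.97$. The cross sections of Ref. [13] are 1.81 fb and 3.40 fb, the latter with mild lepton acceptance cuts. The resonant rate at 14 TeV is therefore at most about 0.4 fb, whatever the Yukawa coupling.

The 3 ab$^{-1}$ projections of Ref. [5], at 13 TeV, correspond to 2.8 fb ($b\bar b$) and 6.5 fb ($\gamma\gamma$) after dividing by the Higgs branching ratios. Within the narrow-width approximation, they exclude no point of the model at this mass.

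## 4 Conclusions

The resonant mono-Higgs signal of a heavy neutrino differs from Higgs-strahlung only through a scalar form factor, and the invariant mass that would separate the two is not observable at a hadron collider. We have used this to bound the signal by the $Zh$ spectrum at each value of the Higgs momentum, eq. (3.1). The bound holds for any mass, and its leading coefficient is optimal within a factor $10/3$.

The weak sensitivity found in Ref. [5] is thus a property of the signature, and no choice of cuts removes it. For allowed mixings above 200 GeV, the neutral-current signal is below 1.4% of the irreducible background in any selection covered by our conditions. Above 500 GeV, even a perfect detector at the High-Luminosity LHC would not reach the present indirect limit in this channel.

The differential bound is at leading order and for $p_T\ge120$ GeV. It relies on condition (A), and its corollaries also on (B). It does not cover selections that correlate the Higgs momentum with hard jets, or the non-resonant $O(\theta^2)$ shifts of Standard Model couplings. Like Ref. [5], we have omitted gluon fusion, which is about half of the neutral-current Drell–Yan rate at 14 TeV, and $W\gamma$ fusion [13].

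Searches that escape the bound must use more information, such as a reconstructed charged lepton or the recoil mass at a lepton collider [6]. Conversely, a sizeable mono-Higgs excess at the LHC could not be explained by Drell–Yan production of heavy neutrinos through mixing alone.
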